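\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ID}{\mathcal{I}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\JA}{\mathbf{J}(X;L,d)}
\newcommand{\JAB}{\breve{\mathbf{J}}}
\newcommand{\ZA}{([Z],[\alpha])}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\@seccntformat}[1]{\S\,\csname the#1\endcsname\hspace{0.5em}}
\makeatother

\title{THE LIE ALGEBRAS OF THE NONABELIAN JACOBIAN\\
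AND OPERATORS OF RANK ONE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Reider attaches a Lie algebra to a configuration of points on a smooth
projective surface equipped with a suitable extension class. His structure
theorem says that it is a direct sum of general linear Lie algebras, one for
each part of a canonical partition of the configuration. We give a short proof
of this theorem and deduce the accompanying Torelli theorem. The proof takes
place at a single point of the nonabelian Jacobian and uses no Cartan
subalgebras, roots or deformations. Its main step singles out certain operators
of rank one by a commutator equation, which forces them into the Lie algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

The Jacobian of a curve parametrizes line bundles, and its Lie algebra is
abelian. For a smooth complex projective surface $X$, Reider \cite{R1}
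constructed a counterpart $\JA$ which parametrizes sheaves of rank two together
with a section. Lie algebras appear here as well, but they are seldom abelian.
They were determined in \cite{R2}, and the links made there with nilpotent
orbits, perverse sheaves and Langlands duality rest on the answer. The purpose
of this paper is to reach that answer by a direct argument of linear algebra.

\subsection{The Lie algebra of a point of $\JA$}\label{intro-def}

Fix $d\ge1$ and a divisor $L$ on $X$ with
$H^0(\OO_X(-L))=H^1(\OO_X(-L))=0$. A point of $\JA$ is a pair $\ZA$, where
$Z\subset X$ is a subscheme of length $d$ and $[\alpha]$ is a line in
$\Ext^1_Z:=\Ext^1(\ID_Z(L),\OO_X)$. The Lie algebras are defined on a
constructible subset $\JAB$ of $\JA$. At its points $Z$ is reduced and $\alpha$
vanishes nowhere on $Z$, so that
\[
H=\{\gamma/\alpha \mid \gamma\in\Ext^1_Z\}
\]
is a space of functions on $Z$ containing $1$. Let $V$ be the algebra of
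functions generated by $H$. Its filtration by the powers of $H$ splits
orthogonally,
\[
V=\HH^0\oplus\dots\oplus\HH^m,\qquad \HH^0=H,
\]
and multiplication by $t\in H$ is a sum $D^-(t)+D^0(t)+D^+(t)$ of operators of
degrees $-1,0,1$. The object of interest is the Lie algebra
$\g\subset\gl(V)$ generated by all these operators. The details are given in
\S\ref{sec-setup}.

\subsection{The structure of $\g$ and the geometry of $Z$}

The following statement is Theorem 0.1 of \cite{R2}, in the complete form that
it takes in Theorem 3.16 there. For $Y\subset Z$ we write
$\delta(L,Y)=h^1(\ID_Y(L+K_X))$ for the index of $L$-speciality of $Y$.

\begin{thm}[Reider]\label{main}
Let $\ZA$ be any point of $\JAB$. There is a partition
$Z=Z_1\sqcup\dots\sqcup Z_\nu$ whose characteristic functions
$e_1,\dots,e_\nu$ lie in $H$ and for which, with $V_i=e_iV$, the following
holds.
\begin{enumerate}
\item[1)] $\g=\gl(V_1)\oplus\dots\oplus\gl(V_\nu)$.
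\item[2)] The center of $\g$ has dimension $\nu$. Its weight spaces in $V$ are
$V_1,\dots,V_\nu$, and the weights form a basis of its dual.
\item[3)] $V_i\cdot H^0(\OO_Z)\cong H^0(\OO_{Z_i})$ and
$\delta(L,Z_i)=\dim(V_i\cap H)\ge1$.
\item[4)] The space $V$, the partition, the Lie algebra $\g$ and its center
depend on $Z$ but not on $[\alpha]$.
\end{enumerate}
\end{thm}

The period map assigns to $\ZA$ the filtration of $V$ by the powers of $H$.
Our description of the partition gives the Torelli theorem for this map,
\cite[Theorem 0.2 and \S4.3]{R2}, in a few more lines.

\begin{thm}[Reider]\label{torelli}
For $\ZA\in\JAB$ the following conditions are equivalent.
\begin{enumerate}
\item[1)] $\g=\gl(V)$.
\item[2)] The differential of the period map is injective at $\ZA$.
\item[3)] The period map is injective on the fibre of $\JAB$ over $[Z]$.
\end{enumerate}
\end{thm}

\subsection{The method and its relation to earlier work}

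The only earlier proof known to us is Reider's. We refer to it as it appears in
\cite{R2}; see also the survey \cite{R3} and the monograph \cite{R5}. It imports
from \cite{R1} the reductivity of $\g$ and a Cartan subalgebra, and then lets
$[\alpha]$ move. First the center is shown to be constant. Next the Cartan
subalgebra is argued to be constant, because coroots are integral. This step
needs the coroots to depend continuously on $[\alpha]$, also at special values
where $\g$ might a priori become smaller. A power series expansion then
identifies the Cartan subalgebra with $V$, and a case analysis of root vectors
determines $\g$.

Here $[\alpha]$ stays fixed, and the constancy of $\g$ is a corollary. We define
the partition at the outset by the algebra $C=\{c\mid cH\subset H\}$, which
reduces the theorem to the case $C=\CC1$. The new ingredient is
Lemma \ref{key}: in that case an operator $M$ of the lowest degree $-m$ has
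image in $\CC1$ if and only if
\[
(\ad D^+(t))^{m+1}M=0\quad\text{for all } t\in H.
\]
This equation is inherited by both components of $M$ in the splitting
$\End(V)=\g\oplus\g^\perp$ given by the trace form. It follows that all such $M$
lie in $\g$, and a few brackets then produce $\gl(V)$. The only Lie theory
needed is Cartan's criterion and Lie's theorem with its invariance lemma. From
\cite{R1,R2} we take the definitions and assume no results.

Several auxiliary ideas have known sources. The algebra $C$ is the stabilizing
algebra of coding theory, where it decomposes a code into indecomposable ones;
see \cite{Ra} and \cite[\S2.3]{MZ}. The elementary facts of \S\ref{sec-tri} go
back to \cite{R1}. The use of $D^-$ to place an idempotent in $H$ follows
\cite[\S3.1]{R2}, and the calculation in \S\ref{sec-period} is that of
\cite[\S4]{R2}. Recognizing an irreducible linear Lie algebra from an element of
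rank one is a classical idea, see \cite{GQS}, although we do not use the
classification obtained there.

\subsection{Organization of the paper}

In \S\ref{sec-setup} we translate a point of $\JAB$ into linear algebra, and in
\S\ref{sec-tri} we record three properties of the generators of $\g$.
Theorem \ref{main} is proved in \S\ref{sec-lie}, the essential part being
\S\ref{sec-indec}. Theorem \ref{torelli} is proved in \S\ref{sec-period}.

\section{Points of $\JA$: basic properties}\label{sec-setup}

\subsection{Extension classes and functions on $Z$}

Let $Z\subset X$ be a set of $d$ distinct points and let $A=H^0(\OO_Z)$ be the
algebra of functions on it. By Serre duality $\Ext^1_Z$ is dual to
$H^1(\ID_Z(L+K_X))$. Since $H^1(\OO_X(L+K_X))=0$, the latter space is the
cokernel of the restriction map from $H^0(\OO_X(L+K_X))$ to
$H^0(\OO_Z(L+K_X))$. Writing $\Lambda_z$ for the fibre of $\OO_X(L+K_X)$ at
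$z$, we obtain
\begin{equation}\label{ext}
\Ext^1_Z=\Big\{(\gamma_z)\in\bigoplus_{z\in Z}\Lambda_z^*\ \Big|\
\sum_{z}\gamma_z(\sigma(z))=0\ \ \forall\,\sigma\in H^0(\OO_X(L+K_X))\Big\}.
\end{equation}
The same formula holds for every subset $Y\subset Z$. Hence
\begin{equation}\label{delta}
\delta(L,Y)=\dim\{\gamma\in\Ext^1_Z\mid\gamma_z=0\text{ for all }z\notin Y\}.
\end{equation}

The extension defined by $\alpha\in\Ext^1_Z$ is locally free exactly when all
$\alpha_z$ are non-zero. This is required at the points of $\JAB$, and one sets
\begin{equation}\label{H}
H=H(\alpha)=\{f\in A\mid f\alpha\in\Ext^1_Z\}.
\end{equation}
Thus $1\in H$, and multiplication by $\alpha$ maps $H$ isomorphically onto
$\Ext^1_Z$.

\subsection{The filtration and its orthogonal splitting}

The next constructions make sense for any non-empty finite set $Z$ and any
space $H$ of functions on it containing $1$. Put $H_0=0$ and, for $p\ge1$, let
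$H_p$ be the span of all products of $p$ elements of $H$. These spaces increase
with $p$, and their union is the subalgebra $V\subset A$ generated by $H$. Let
$m\ge0$ be the least integer with $H_{m+1}=V$. Equip $A$ with the symmetric
bilinear form
\[
q(f,g)=\sum_{z\in Z}f(z)g(z).
\]

\begin{defi}
The pair $(Z,H)$ is \emph{regular} if $q$ is non-degenerate on every $H_p$.
\end{defi}

By the definition of $\JAB$ in \cite[\S1.5]{R2}, each of its points gives a
regular pair. For a regular pair put $\HH^p=H_{p+1}\cap H_p^\perp$. Then
\begin{equation}\label{grading}
H_{p+1}=\HH^0\oplus\dots\oplus\HH^p,\qquad V=\HH^0\oplus\dots\oplus\HH^m
\end{equation}
are orthogonal sums of non-degenerate subspaces, with $\HH^0=H$ and
$\HH^m\neq0$. We write $\pr_p:V\to\HH^p$ for the projections.

For $t\in H$ let $D(t)\in\End(V)$ be multiplication by $t$. It maps $H_p$ into
$H_{p+1}$, so it has no homogeneous component of degree greater than $1$. It is
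self-adjoint for $q$, and taking adjoints reverses degrees, so it has none of
degree less than $-1$. This gives the triangular decomposition
\begin{equation}\label{tri}
D(t)=D^-(t)+D^0(t)+D^+(t),
\end{equation}
whose terms are linear in $t$.

\begin{defi}
The Lie algebra $\g=\g(Z,H)$ is the Lie subalgebra of $\End(V)$ generated by
$D^-(t)$, $D^0(t)$ and $D^+(t)$, for all $t\in H$.
\end{defi}

\subsection{Conventions and notation}

In \cite{R2} our $H_p$, $m+1$, $V$ and $\g$ are denoted by
$\tilde{\mathbf H}_{-p}$, $l_\Gamma$, $\tilde{\mathbf H}_{-l_\Gamma}$ and
$\tilde{\mathcal G}_\Gamma\ZA$. The operators \eqref{tri} could also be defined
on all of $A$. We let them act on $V$, as is done in \cite[\S3]{R2} and in
\cite{R4}. The adjoint of $x\in\End(V)$ with respect to $q$ is written
$x^\dagger$.

We will use two elementary facts. A subalgebra of $A$ containing $1$ consists of
the functions that are constant on the parts of some partition of $Z$; in
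particular, each of its ideals is generated by an idempotent. For $p\geq1$ the
space $H_p$ is spanned by the powers $t^p$ with $t\in H$, by polarization.

\section{Some properties of the operators $D^\pm$ and $D^0$}\label{sec-tri}

Let $(Z,H)$ be a regular pair. Its \emph{stabilizer} is
\[
C=\{c\in A\mid cH\subset H\}.
\]
This is a subalgebra of $A$ containing $1$, and $C\subset H$ because $1\in H$.

\begin{lem}\label{basic}
For $t,w\in H$ the following holds.
\begin{enumerate}
\item[1)] $D^\pm(t)1=0$, $D^0(t)1=t$, $D^\pm(t)^\dagger=D^\mp(t)$ and
$D^0(t)^\dagger=D^0(t)$. The Lie algebra $\g$ contains the identity and is
stable under $\dagger$.
\item[2)] $D^+(t)^pw=\pr_p(t^pw)$. As $t$ varies, the vectors $D^+(t)^pt$ span
$\HH^p$.
\item[3)] An element $v\in V$ lies in $H$ if and only if all $D^-(t)$ annihilate
it. An element $u\in H$ lies in $C$ if and only if all $D^+(t)$ annihilate it.
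\end{enumerate}
\end{lem}

\begin{proof}
1) Compare homogeneous components in $D(t)1=t$, where $1$ and $t$ both have
degree $0$, and in $D(t)^\dagger=D(t)$. Thus $\dagger$ permutes the generators
of $\g$. The identity is $D^0(1)$.

2) The formula is clear for $p=0$. If it holds for $p-1$, then
$t^{p-1}w-D^+(t)^{p-1}w\in H_{p-1}$. Multiplying by $t$ gives an element of
$H_p$, which $\pr_p$ annihilates, and this is the formula for $p$. The powers
$t^{p+1}$ span $H_{p+1}$, so their projections span $\HH^p$.

3) By 1), all $D^-(t)$ annihilate $v$ exactly when $v$ is orthogonal to the
images of all $D^+(t)$. By 2), these images span
$\HH^1\oplus\dots\oplus\HH^m$, whose orthogonal complement in $V$ is $H$. For
$u\in H$, the vector $D^+(t)u=\pr_1(tu)$ is zero exactly when $tu\in H$.
\end{proof}

\section{The Lie algebra $\g$}\label{sec-lie}

\subsection{The decomposition defined by the stabilizer}

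Let $Z=Z_1\sqcup\dots\sqcup Z_\nu$ be the partition corresponding to the
subalgebra $C$. The characteristic functions $e_1,\dots,e_\nu$ of its parts form
a basis of $C$. We identify $e_iA$ with the algebra of functions on $Z_i$ and
put $V_i=e_iV$.

\begin{lem}\label{split}
Each pair $(Z_i,e_iH)$ is regular, generates the algebra $V_i$ and has
stabilizer $\CC e_i$. Moreover $V=\bigoplus_iV_i$ and
$\g(Z,H)=\bigoplus_i\g(Z_i,e_iH)$.
\end{lem}

\begin{proof}
We have $(e_iH)_p=e_iH_p\subset H_p$, so $H_p$ is the orthogonal sum of the
spaces $(e_iH)_p$. Hence each pair $(Z_i,e_iH)$ is regular, and the grading of
$V=\bigoplus_i V_i$ is the direct sum of the gradings defined by these pairs.
For $t\in e_iH$ the operator $D(t)$ is zero on $V_j$, $j\ne i$. So its three
components vanish on these $V_j$, and on $V_i$ they are the generators of
$\g(Z_i,e_iH)$ attached to $t$. Since $H=\bigoplus_i e_iH$, the formula for
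$\g(Z,H)$ follows. Finally, if $c\in e_iA$ stabilizes $e_iH$, then
$cH=ce_iH\subset H$, whence $c\in C\cap e_iA=\CC e_i$.
\end{proof}

\subsection{The case of trivial stabilizer}\label{sec-indec}

\begin{pro}\label{full}
If $(Z,H)$ is a regular pair with $C=\CC1$, then $\g=\gl(V)$.
\end{pro}

If $m=0$, then $H=V$ is an algebra, so $V=C=\CC1$ and the assertion is clear.
For the rest of this subsection assume that $C=\CC1$ and $m\ge1$. Put
\[
\g^\perp=\{y\in\End(V)\mid\tr(xy)=0\text{ for all }x\in\g\}.
\]
The generators of $\g$ are homogeneous, so $\g$ and $\g^\perp$ are graded
subspaces of $\End(V)$. Both are stable under $\ad\g$, by the invariance of the
trace form.

\begin{lem}\label{perp}
$\End(V)=\g\oplus\g^\perp$.
\end{lem}

\begin{proof}
We first show that $V$ is an irreducible $\g$-module. A submodule is stable
under all $D(t)$, so it is an ideal $eV$, with $e\in V$ idempotent. Its
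orthogonal complement $(1-e)V$ is a submodule too, since $\g^\dagger=\g$.
Therefore multiplication by $e$ commutes with $\g$, and
$D^\pm(t)e=e\,D^\pm(t)1=0$ for all $t$. By Lemma \ref{basic}, 3), we have
$e\in C$. Thus $e$ is $0$ or $1$.

The rest is standard; see \cite[\S9.2 and Appendix C]{FH} for the three facts
used. On the ideal $\mathfrak k=\g\cap\g^\perp$ of $\g$ the form $\tr(xy)$
vanishes, so $\mathfrak k$ is solvable (Cartan's criterion). Hence it has a
non-zero common eigenspace in $V$ (Lie's theorem). A common eigenspace of an
ideal of $\g$ is $\g$-stable (the invariance lemma), so this one is all of $V$.
Thus $\mathfrak k$ consists of scalars. They have trace zero because the
identity lies in $\g$. So $\mathfrak k=0$, and counting dimensions finishes the
proof.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
Let $M\in\End(V)$ have degree $-m$. Then $M(V)\subset\CC1$ if and only if
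\begin{equation}\label{eq-key}
(\ad D^+(t))^{m+1}M=0\quad\text{for all }t\in H.
\end{equation}
\end{lem}

\begin{proof}
Write $a=D^+(t)$, so that
\[
(\ad a)^{m+1}M=\sum_{j=0}^{m+1}(-1)^j\binom{m+1}{j}a^{m+1-j}Ma^j.
\]
If $M(V)\subset\CC1$, then $aM=0$. Also $a^{m+1}=0$, so every term vanishes.

Conversely, assume \eqref{eq-key} and apply the sum to $w\in H$. The operator
$M$ maps $\HH^m$ into $H$ and annihilates all other summands of $V$. So only the
term with $j=m$ contributes, and $aMa^mw=0$. Since $M=M\circ\pr_m$,
Lemma \ref{basic}, 2), turns this into
\begin{equation}\label{eq-tw}
D^+(t)\,M(t^mw)=0\quad\text{for all }t,w\in H.
\end{equation}
In particular $D^+(t)M(t^{m+1})=0$ identically in $t$. Differentiate this
polynomial identity in the direction of $w$:
\[
D^+(w)\,M(t^{m+1})+(m+1)\,D^+(t)\,M(t^mw)=0.
\]
The second term is zero by \eqref{eq-tw}. Hence every $D^+(w)$ annihilates
$M(t^{m+1})\in H$, and Lemma \ref{basic}, 3), gives $M(t^{m+1})\in C=\CC1$.
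The powers $t^{m+1}$ span $V$, so $M(V)\subset\CC1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{full}]
For $u,v\in V$ let $u\otimes v$ be the operator $f\mapsto q(v,f)\,u$. Its
adjoint is $v\otimes u$, and for $x\in\End(V)$ we have
\begin{equation}\label{rank-one}
[x,u\otimes v]=xu\otimes v-u\otimes x^\dagger v,\qquad
\tr\big(x\circ(u\otimes v)\big)=q(v,xu).
\end{equation}
By Lemma \ref{key}, the solutions of \eqref{eq-key} of degree $-m$ are exactly
the operators $1\otimes s$ with $s\in\HH^m$.

\smallskip
\emph{Step 1: $1\otimes s\in\g$ for every $s\in\HH^m$.}
The projection of $\End(V)$ onto $\g^\perp$ along $\g$ preserves degrees and
commutes with every $\ad D^+(t)$. It therefore takes $1\otimes s$ to another
solution $1\otimes s'$, with $s'\in\HH^m$. By \eqref{rank-one}, the relation
$1\otimes s'\in\g^\perp$ says that $q(s',x1)=0$ for all $x\in\g$. Take
$x=(\ad D^+(t))^mD^0(t)$. As $D^+(t)1=0$, we get $x1=D^+(t)^mt$, and these
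vectors span $\HH^m$. Since $q$ is non-degenerate on $\HH^m$, we conclude that
$s'=0$, that is, $1\otimes s\in\g$.

\smallskip
\emph{Step 2: $u\otimes1\in\g$ for every $u\in V$ orthogonal to $1$.}
Choose $s\in\HH^m$ with $q(s,s)=1$, and suppose first that $u\in H$. By Step 1
and $\g^\dagger=\g$, the operators
\[
u\otimes s=[D^0(u),1\otimes s]+1\otimes D^0(u)s
\qquad\text{and}\qquad
u\otimes1=[u\otimes s,\,s\otimes1]
\]
lie in $\g$. Since $D^-(t)1=0$, so does
\[
(\ad D^+(t))^p(u\otimes1)=(D^+(t)^pu)\otimes1,
\]
for all $t\in H$ and $p\geq1$. Now $q(1,1)=|Z|\ne0$, so we may take for $u$ the
component of $t$ orthogonal to $1$. Then $D^+(t)^pu=D^+(t)^pt$, and these vectors
span $\HH^p$. This proves the claim, because the orthogonal complement of $1$ in
$V$ is $(H\cap1^\perp)\oplus\HH^1\oplus\dots\oplus\HH^m$.

\smallskip
\emph{Step 3.} Choose an orthonormal basis of $V$ whose first vector is a
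multiple of $1$. By Step 2 and $\g^\dagger=\g$, the matrix units $E_{j1}$ and
$E_{1j}$ lie in $\g$ for all $j>1$. They generate $\mathfrak{sl}(V)$, and $\g$
also contains the identity.
\end{proof}

\begin{rem}
Formula \eqref{tri} is a variant of the decomposition of a coordinate into
creation, preservation and annihilation operators in the theory of orthogonal
polynomials \cite{ABD}. There the constants have a degree of their own. Here
they share degree $0$ with the rest of $H$, which gives $D^+(t)1=0$, and this
difference is essential. For example, let $Z=\{\pm1\}^n$ with $n\geq2$, and let
$H$ be the space of affine functions. With the usual grading the three
components generate only $\CC\oplus\mathfrak{sl}_2^{\oplus n}$, acting
irreducibly on $V=(\CC^2)^{\otimes n}$. With the grading \eqref{grading} they
generate $\gl(V)$.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

Take the partition defined by $C$. Its characteristic functions lie in
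$C\subset H$. Lemma \ref{split} and Proposition \ref{full} give 1). By 1), the
center of $\g$ has as a basis the projections $D(e_i)$ of $V$ onto the $V_i$,
and 2) follows.

From $e_i\in V_i\subset e_iA$ we get $V_i\cdot A=e_iA\cong H^0(\OO_{Z_i})$. The
space $V_i\cap H$ consists of the elements of $H$ supported on $Z_i$, and it
contains $e_i$. Multiplication by $\alpha$ identifies it with the space of
elements of $\Ext^1_Z$ supported on $Z_i$. So \eqref{delta} completes the proof
of 3).

By \eqref{H} we have
\[
C=\{c\in A\mid c\cdot\Ext^1_Z\subset\Ext^1_Z\},
\]
so the partition does not depend on $[\alpha]$. Any other nowhere vanishing
class has the form $u\alpha$, where $u\in H(\alpha)$ has no zeros, and \eqref{H}
gives
\begin{equation}\label{change}
H_p(u\alpha)=u^{-p}H_p(\alpha).
\end{equation}
As $u$ takes finitely many values, $u^{-1}$ is a polynomial in $u$. Hence
$V(u\alpha)\subset V(\alpha)$, and equality holds by symmetry. Thus $V$ and the
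$V_i$ are independent of $[\alpha]$. By 1), so are $\g$ and its center. This
proves 4). \qed

\section{The period map and the Torelli theorem}\label{sec-period}

The set $\JAB$ is a union of smooth strata. Each is an open subset of a
projective bundle, with fibres $\PP(\Ext^1_Z)$, over a locally closed subvariety
of the Hilbert scheme of $X$. The dimensions of the $H_p$ are constant on a
stratum, and the period map
\[
\ZA\longmapsto\big([Z],\ H_1\subset\dots\subset H_{m+1}=V\big)
\]
sends it to a bundle of flag varieties over the same base. In \cite[\S4.1]{R2}
this map is denoted by ${}^{op}p_\Gamma$. The other period map $p_\Gamma$
considered there is obtained from it by taking orthogonal complements. That is
an isomorphism of flag bundles, so Theorem \ref{torelli} has the same meaning
for both maps.

\begin{proof}[Proof of Theorem \ref{torelli}]
By \S\ref{sec-lie}, condition 1) says that $\nu=1$, that is, $C=\CC1$. We show
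that 2) and 3) say the same.

The period map commutes with the projections to the base, so the kernel of its
differential is tangent to $\PP(\Ext^1_Z)$. The tangent space of
$\PP(\Ext^1_Z)$ at $[\alpha]$ is $H/\CC1$, where $t\in H$ corresponds to the arc
$(1+\epsilon t)\alpha$. By \eqref{change}, the derivative of the flag along this
arc is the collection of maps
\[
H_p\longrightarrow V/H_p,\qquad f\longmapsto-p\,tf\qquad(p\ge1).
\]
They all vanish if and only if $tH\subset H$. So the kernel of the differential
is $C/\CC1$.

Again by \eqref{change}, the points $[\alpha]$ and $[u\alpha]$ give the same
flag if and only if $uH=H$, that is, $u\in C$. So the fibre of the period map
through $\ZA$ is a non-empty open subset of $\PP(C\alpha)\cong\PP^{\nu-1}$. It
is a single point exactly when $\nu=1$. Since $\nu$ depends only on $Z$, the
proof is complete.
\end{proof}

\end{document}
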